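\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Cell}{\mathcal{C}ell}
\newcommand{\lra}{\longrightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{A lifting lemma for Quinn spectra with singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the main theorem of Baas and Laures on Quinn spectra
with singularities. The gluing axiom, the long exact sequence and the Koszul
spectral sequence all follow from one lifting property of the map which forgets
strata. We also show by an example that their comparison result for internal
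products does not hold as stated.
\end{abstract}
\maketitle

\section{Introduction}

Sullivan \cite{S} and Baas \cite{B} showed how to kill classes in a bordism
theory by admitting manifolds whose boundary pieces are products with given
closed manifolds. The Morava $K$-theories are among the theories obtained in this
way. Baas and Laures \cite{BL} extended the construction to the ad theories of
Laures and McClure \cite{LM}, an axiomatic form of bordism which includes
$L$-theory.

By the main theorem of \cite{BL} we mean the general result announced in its
introduction. A commutative ad theory and closed objects $P_1,\dots,P_n$ determine
an ad theory with singularities, whose Quinn spectrum is a strict module over the
original one. Adding a singularity gives a long exact sequence, and a spectral
sequence leads from the Koszul homology of $P_1,\dots,P_n$ to the new bordism
groups. These are Proposition 3.4, Corollary 6.1 and Theorems 3.7 and 5.5 of
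\cite{BL}. For the exact sequence, that paper refers to the argument for manifolds
in \cite{B}. For the spectral sequence, it builds a cube of auxiliary ad theories,
identifies the homotopy colimit of their spectra by induction on $n$, and applies
the construction of Bousfield and Kan. A spectral sequence of this kind for complex
bordism is due to Morava \cite{M}.

Our aim is to obtain the theorem directly from the axioms. An ad with
singularities can be built one stratum at a time, and each step is an extension
problem for an ordinary ad. Hence forgetting strata behaves like a Kan fibration.
Forgetting the last singularity gives the exact sequence, and forgetting strata
by depth gives the spectral sequence. The cube, its homotopy colimit and the
induction on $n$ disappear, as does the assumption in \cite[Section 5]{BL} that
the empty object is initial. The same lifting property shows that gluing can be
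made compatible with the product decompositions, a point left implicit in
\cite{BL}.

The tools are not new. The extension of ordinary ads along expansions comes from
\cite[Section 14]{LM}, which builds on \cite{BRS}, and the proof of Proposition
\ref{pair} is the usual one for Kan fibrations. Filtering by depth of strata is a
classical device. For smooth manifolds with singularities, Perlmutter \cite{P} uses
restriction to a face as a fibration, and a pullback square similar to our
description \eqref{triple}.

Section 2 recalls ad theories and proves three elementary facts about them.
Section 3 contains the lifting lemma, the verification of the axioms and the exact
sequence. The spectral sequence is derived in Section 4. Section 5 gives the
module structure and a counterexample to \cite[Theorem 6.7(iii)]{BL}. We do not
revisit the manifold example in \cite[Section 4]{BL} or the other statements on
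products.

\section{Ad theories and Quinn spectra}

We use the definitions and signs of \cite[Sections 3, 4, 18]{LM} and
\cite[Sections 2, 3]{LM2}. Let $\A$ be a $\Z$-graded category, with involution
$-$ and empty objects $\emptyset$. A pre ad of degree $k$ on a ball complex $K$ is
a functor from the category $\Cell(K)$ of oriented cells to $\A$ which lowers
dimension by $k$ and commutes with $-$ and $\emptyset$. A pre $(K,L)$-ad is one
which is trivial on the subcomplex $L$. It is regarded as a functor on
$\Cell(K,L)$, and isomorphisms of such functors are the identity over $L$.

An \emph{ad theory} singles out a class of pre ads, the ads. It is closed under the
involution, restriction and isomorphisms of ball complexes, and satisfies the
following axioms.
\begin{itemize}
\item \emph{Pointed, full, local.} Trivial pre ads are ads. So are pre ads
isomorphic to ads, and pre ads which are ads on every closed cell.
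\item \emph{Gluing.} If $K'$ subdivides $K$, then every $K'$-ad agrees with some
$K$-ad on all common subcomplexes.
\item \emph{Cylinder.} There is a natural map $J$ from $K$-ads to $K\times I$-ads
which preserves trivial ads, and $J(F)$ restricts to $F$ at both ends.
\item \emph{Stable.} Let $\theta:\Cell(K,L)\to\Cell(K',L')$ be a
\emph{reindexing}, that is, an isomorphism which lowers dimension by some $j$ and
multiplies incidence numbers by $(-1)^j$. Then
$\theta^*F=(-1)^{j\deg F}F\circ\theta$ defines a bijection on ads.
\end{itemize}
Reindexing along $I\times\sigma\mapsto\sigma$ turns a $K$-ad $F$ into an
$(I\times K,\partial I\times K)$-ad $\Sigma F$. The group $\Omega_m$ consists of the
$*$-ads of degree $-m$, two being identified if they are the ends of an $I$-ad.
We have $-[x]=[-x]$. The sum $[x]+[y]=[z]$ is defined by any $\Delta^2$-ad with
$\Sigma x,\Sigma y,\Sigma z$ on the edges $01,12,02$. In particular, natural maps
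which commute with $\Sigma$ up to a sign depending only on the degree induce
homomorphisms.

In a \emph{commutative} ad theory, $\A$ has a graded permutative structure
$(\otimes,e,\gamma)$, the unit $e$ is a $*$-ad, and
\[
(F\times G)(\sigma\times\tau)=(-1)^{\deg G\,\dim\sigma}F(\sigma)\otimes G(\tau)
\]
is an ad whenever $F$ and $G$ are. This product is associative, unital and natural,
and it is trivial if one factor is. For $*$-ads $P,P'$ of dimensions $d,d'$, the
symmetry $\gamma$ gives coherent isomorphisms
$P\times P'\cong(-1)^{dd'}P'\times P$. Comparing signs shows that
\begin{equation}\label{commute}
\theta^*(F\times P)=\theta^*F\times P .
\end{equation}

\begin{thm}[{\cite[Sections 16--18]{LM}}]
An ad theory determines a symmetric spectrum $Q(\ad)$, which is a positive
$\Omega$-spectrum with homotopy groups $\Omega_*$. The product of ads, when present,
makes it a symmetric ring spectrum.
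\end{thm}

The next three lemmas hold in every ad theory.

\begin{lemma}\label{patch}
Let $K$ be a union of subcomplexes $K_a$ carrying ads $F_a$, with isomorphisms
$g_{ab}:F_b\to F_a$ over $K_a\cap K_b$ such that $g_{ab}g_{bc}=g_{ac}$. For each cell
$\sigma$ choose an index $a(\sigma)$ with $\sigma\in K_{a(\sigma)}$. Then there is a
$K$-ad $F$ with $F(\sigma)=F_{a(\sigma)}(\sigma)$, for which the maps
$g_{b,a(\sigma)}$ form isomorphisms $F|K_b\cong F_b$.
\end{lemma}
\begin{proof}
Send $\sigma\subset\tau$ to
$F_{a(\tau)}(\sigma\subset\tau)\circ g_{a(\tau),a(\sigma)}$. This defines a functor by
naturality and the cocycle condition. It is an ad by fullness and locality.
\end{proof}

In particular, we may replace the restriction of an ad to a subcomplex by any
isomorphic ad. Doing so at one end of a cylinder shows that isomorphic $*$-ads are
bordant.

We call $K$ an \emph{expansion} of $L$ if it arises from $L$ by repeatedly adding a
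cell $\tau$ together with one facet $\tau'$, each stage being a subcomplex.

\begin{lemma}\label{fill}
If $K$ is an expansion of $L$, then every $L$-ad extends to $K$.
\end{lemma}
\begin{proof}
By locality it suffices to extend an ad $F$ from $H=\partial\tau\setminus\{\tau'\}$
to $\tau$. The closed complement of a PL ball in a PL sphere of the same dimension
is a PL ball \cite[Corollary 3.13]{RS}, so $|H|$ is a ball. By coning, first over
$\tau'$ and then over $\tau$, the inclusion of $|H|=|H|\times0$ extends to a PL
homeomorphism $|H|\times I\cong\tau$. This makes $H\times I$ a subdivision of $\tau$
with $H$ as a common subcomplex. Apply the gluing axiom to $J(F)$.
\end{proof}

Let $a$ be an oriented $q$-cell. Reindexing along
$\sigma\times a\mapsto(-1)^{q\dim\sigma}\sigma$ identifies
$(K\times a,K\times\partial a)$-ads with $K$-ads, naturally in $K$. Thus the bordism
classes of $(a,\partial a)$-ads $F$ form a group isomorphic to $\Omega_*$. We write
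$\langle F,a\rangle\in\Omega_*$ for the class of $F$. By \eqref{commute} and the
definition of $\theta^*$,
\begin{equation}\label{bracket}
\langle F\times P,a\rangle=\langle F,a\rangle[P],\qquad
\langle\Sigma F,I\times a\rangle=(-1)^q\langle F,a\rangle .
\end{equation}

\begin{lemma}\label{two}
Let $F$ be an ad on a cell $c$ which is trivial on all proper faces except two
facets $a$ and $b$. Then, with $[c:a]$ denoting the incidence number,
\[
[c:a]\,\langle F,a\rangle+[c:b]\,\langle F,b\rangle=0 .
\]
\end{lemma}
\begin{proof}
Orient the facets so that $[c:a]=-1$ and $[c:b]=1$. Then $a\mapsto0$, $b\mapsto1$,
$c\mapsto(-1)^{\dim a}I$ is a reindexing, which turns $F$ into a bordism.
\end{proof}

\section{Singularities}

Fix a commutative ad theory and a sequence $S_n=(P_1,\dots,P_n)$ of $*$-ads of
dimensions $d_1,\dots,d_n$. For $T\subset[n]=\{1,\dots,n\}$ let $\Delta_T$ be the face
of $\Delta^n$ spanned by $0$ and $T$, and let $\partial_0\Delta_T$ be its face opposite
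to $0$. Put
\[
d_T=\sum_{s\in T}d_s,\qquad |T,i|=d_i\sum_{s\in T,\ s>i}d_s .
\]
The letters $A$ and $B$ denote families of subsets of $[n]$ which are closed under
taking subsets.

\begin{definition}
An \emph{$A$-ad} $M$ of degree $k$ over $K$ consists of
\begin{enumerate}
\item a $(K\times\Delta_T,K\times\partial_0\Delta_T)$-ad $M_T$ of degree
$k+d_{[n]}-d_T$ for each $T\in A$;
\item an isomorphism
$f_{T,i}:M_{T\cup i}|K\times\Delta_T\to(-1)^{|T,i|}M_T\times P_i$ whenever
$i\notin T$ and $T\cup i\in A$.
\end{enumerate}
The two resulting isomorphisms from $M_{T\cup\{i,j\}}|K\times\Delta_T$ to
$\pm M_T\times P_i\times P_j$ and to $\pm M_T\times P_j\times P_i$ are required to
correspond under $\gamma$. For $B\subset A$, an \emph{$(A,B)$-ad} is an $A$-ad whose
underlying $B$-ad is trivial.
\end{definition}

When $A$ consists of all subsets, these are the $K$-ads of the theory $\ad/S_n$ of
\cite[Definition 3.1 and Proposition 3.4]{BL}. As there, the target category
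consists of the same data over a point, with pre ads in place of ads and with
dimension $-k$. We regard $M$ as the functor which sends a cell $\sigma$ of $K$ to
the family
\[
\rho\longmapsto(-1)^{(d_{[n]}-d_T)\dim\sigma}M_T(\sigma\times\rho).
\]
With this sign, reindexing $M$ along $\theta$ means reindexing each $M_T$ along
$\theta\times1$.

\begin{lemma}[Lifting]\label{lift}
Let $B\subset A$, and let $K$ be an expansion of $L$. An $A$-ad over $L$ and a $B$-ad
over $K$ which agree as $B$-ads over $L$ have a common extension to an $A$-ad
over $K$.
\end{lemma}
\begin{proof}
Adding the members of $A\setminus B$ in order of size, we may assume that
$A\setminus B=\{T\}$. Let $P_U$ be the product of the $P_i$, $i\in U$, in increasing
order. For $U\subset T$ let $\epsilon_U$ be the sign with which $\gamma$ identifies
$P_T$ and $\epsilon_UP_U\times P_{T\setminus U}$, and put
\[
G_U=\epsilon_U\,M_U\times P_{T\setminus U}.
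\]
This ad is defined on $K\times\Delta_U$ if $U\neq T$, and on $L\times\Delta_T$ if $U=T$.

The maps $f_{U,i}$, followed by $\gamma$, give isomorphisms $G_{U\cup i}\to G_U$ on the
common domains. They form commutative squares, by the definition of an $A$-ad and
the coherence of $\gamma$. So they compose to a transitive system
$g_{UV}:G_V\to G_U$ for $U\subset V$. For arbitrary $U,V$ set
$g_{UV}=g_{U\cap V,U}^{-1}\,g_{U\cap V,V}$. Lemma \ref{patch} now patches the $G_U$ and
the trivial ad on $K\times\partial_0\Delta_T$ to an ad on
\[
X=L\times\Delta_T\ \cup\ K\times\partial\Delta_T ,
\]
which we can take to equal $M_T$ on $L\times\Delta_T$.

The cells of $K\times\Delta_T$ outside $X$ are the $\sigma\times\Delta_T$ with
$\sigma\notin L$. Hence $K\times\Delta_T$ is an expansion of $X$, and Lemma \ref{fill}
extends our ad to the required $M_T$. Its identifications with the
$G_{T\setminus i}$ are the required maps $f_{T\setminus i,i}$. They satisfy the
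condition in the definition because they are compatible with the $g_{UV}$.
\end{proof}

\begin{prop}\label{theory}
The $A$-ads form an ad theory, and so do the $(A,B)$-ads. In particular, $\ad/S_n$ is
an ad theory.
\end{prop}
\begin{proof}
The pointed, full, local and stable axioms hold componentwise, the last by
\eqref{commute}. By associativity, an ordinary ad $F$ and an $A$-ad $M$ have a product
\begin{equation}\label{action}
F\times M=(F\times M_T,\ 1\times f_{T,i}),
\end{equation}
which is an $(A,B)$-ad if $M$ is. For the cylinder take $J(e)\times M$, transported
along $I\times K\cong K\times I$.

For gluing, let $M$ be given over a subdivision $K'$ of $K$, and let $R$ be the
largest common subcomplex. Give $|K|\times I$ the cells of $K'\times0$ and the cells
$\tau\times I$, $\tau\times1$ for $\tau\in K$. This complex is an expansion of
$K'\times0\cup R\times I$: add the pairs $(\tau\times I,\tau\times1)$ with
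$\tau\notin R$ in order of dimension. Put $M$ on $K'\times0$ and the cylinder of $M|R$
on $R\times I$. Extend by Lemma \ref{lift}, using the empty family for $A$-ads and the
trivial $B$-ad for $(A,B)$-ads. The restriction to $K\times1$ is the glued ad.
\end{proof}

We denote the bordism groups by $\Omega_*(A)$, $\Omega_*(A,B)$ and $\Omega_*^{S_n}$.
A \emph{lift} of a $B$-ad $y$ over $K$ is an $A$-ad $w$ over $I\times K$ which is trivial
on $0\times K$ and has underlying $B$-ad $\Sigma y$. Its \emph{end} $w|1\times K$ is an
$(A,B)$-ad.

\begin{prop}\label{pair}
Taking the end of a lift defines a homomorphism $\partial$ for which the sequence
\[
\dots\lra\Omega_m(A,B)\lra\Omega_m(A)\stackrel{r}{\lra}\Omega_m(B)
\stackrel{\partial}{\lra}\Omega_{m-1}(A,B)\lra\dots
\]
is exact. Here $r$ forgets the components outside $B$.
\end{prop}
\begin{proof}
The complex $I\times K$ is an expansion of $0\times K\cup I\times L$. By Lemma
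\ref{lift}, every lift of $y|L$ therefore extends to a lift of $y$. The cases
$(K,L)=(*,\emptyset)$ and $(I,\partial I)$ show that $\partial$ is well defined. If $w$
lifts a $*$-ad $y$ and has end $z$, then $-\Sigma w$, with its two coordinates
interchanged, lifts $\Sigma y$ and has end $-\Sigma z$. So the case
$(\Delta^2,\partial\Delta^2)$ shows that $\partial$ is additive.

\emph{Exactness at $\Omega_*(A,B)$.} A null bordism of an $(A,B)$-ad $z$ through
$A$-ads is the same thing as a lift with end $z$, because a $B$-ad over $I$ with
trivial ends has the form $\Sigma y$.

\emph{Exactness at $\Omega_*(A)$.} The composite is zero by definition. If $rx$
bounds, Lemma \ref{lift} extends $x$ and a null bordism of $rx$ to a bordism from $x$
to an $(A,B)$-ad.

\emph{Exactness at $\Omega_*(B)$.} The ad $\Sigma x$ is a lift of $rx$ with trivial
end. Conversely, suppose the end of a lift $w$ of $y$ has a null bordism $v$ through
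$(A,B)$-ads. Place $w$ and $v$ on the edges $01$ and $12$, and extend to $\Delta^2$.
The edge $02$ has trivial ends, so it carries some $\Sigma x$. The underlying $B$-ad
of the triangle shows that $[y]+0=[rx]$.
\end{proof}

In an $(A,B)$-ad, the maps $f$ identify the restriction of each $M_T$ to the union of
the $K\times\Delta_U$, for $U\in B$ and $U\subset T$, with the trivial ad. Call $M$
\emph{reduced} if these identifications are identities. Replacing these restrictions
by trivial ads gives an isomorphic reduced ad. This operation is natural in $K$ and
fixes reduced ads. Hence $\Omega_*(A,B)$ may be computed with reduced ads and reduced
bordisms.

We now single out the last singularity. Right multiplication by $P_n$ is the self
map $\mu$ of $\ad/S_{n-1}$ given by
\[
(\mu N)_T=(-1)^{d_nd_T}N_T\times P_n ,
\]
with isomorphisms obtained from those of $N$ and from $\gamma$. For
$U\subset T\subset[n-1]$ the assignment
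\[
\Delta_U\mapsto0\times\Delta_U,\qquad
\Delta_{U\cup n}\mapsto(-1)^{\#U}I\times\Delta_U
\]
preserves dimensions and incidence numbers. Given $M\in\ad/S_n(K)$, it reindexes
$(-1)^{d_nd_T}M_{T\cup n}$ to an ad $W_T$ on $K\times I\times\Delta_T$. The sign
$(-1)^{d_nd_T}$ accounts for the summand $d_id_n$ of $|T\cup n,i|$, so the $W_T$ form
an ad $W$ with singularities $S_{n-1}$. Let $N=(M_T)_{T\subset[n-1]}$. The condition on
the pairs $\{i,n\}$ says exactly that the $f_{T,n}$ form an isomorphism from
$W|K\times0$ to $\mu N$. Thus $M$ is the same as a triple
\begin{equation}\label{triple}
N\in\ad/S_{n-1}(K),\quad W\in\ad/S_{n-1}(K\times I,K\times1),\quad
f:W|K\times0\cong\mu N .
\end{equation}
Put $\delta(N,W,f)=N$. Let $\pi$ reindex a $K$-ad of $\ad/S_{n-1}$ to a
$(K\times I,K\times\partial I)$-ad $W$ and send it to $(\emptyset,W,1)$. These are the
maps $\mu,\pi,\delta$ of \cite[Section 3]{BL}, with the signs written out.

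\begin{thm}\label{exact}
There is a long exact sequence
\[
\dots\lra\Omega^{S_{n-1}}_m\stackrel{\mu_*}{\lra}\Omega^{S_{n-1}}_{m+d_n}
\stackrel{\pi_*}{\lra}\Omega^{S_n}_{m+d_n-1}
\stackrel{\delta_*}{\lra}\Omega^{S_{n-1}}_{m-1}\lra\dots
\]
\end{thm}
\begin{proof}
Apply Proposition \ref{pair} to the families $A$ and $B$ of all subsets of $[n]$ and
of $[n-1]$. Then $\Omega_m(B)=\Omega^{S_{n-1}}_{m-d_n}$ and $r=\delta_*$. The reduced
$(A,B)$-ads are the triples $(\emptyset,W,1)$. So
$\Omega_m(A,B)\cong\Omega^{S_{n-1}}_{m+1}$, and its map to $\Omega_m(A)$ is $\pi_*$.

A lift of a $*$-ad $N$ is a triple $(\Sigma N,W,f)$ with $W$ defined on $I\times I$.
By Lemma \ref{patch} we may assume $f=1$. Then $W$ is trivial on the sides
$0\times I$ and $I\times1$, equals $\Sigma\mu N$ on $I\times0$, and represents
$\partial[N]$ on $1\times I$. The last two sides have incidence number $1$, so Lemma
\ref{two} gives $\partial=-\mu_*$.
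\end{proof}

\section{A Koszul spectral sequence}

Put $c_{si}=(-1)^{1+d_sd_i}$. The Koszul complex $K(P_1,\dots,P_n)$ is the tensor
product over $\Omega_*$ of the complexes $\Omega_*e_i\to\Omega_*$, $e_i\mapsto[P_i]$.
Explicitly, it is free over $\Omega_*$ on generators $e_U$, $U\subset[n]$, of bidegree
$(\#U,d_U)$, and
\begin{equation}\label{koszul}
d(x\,e_U)=\sum_{i\in U}\Bigl(\prod_{s\in U,\ s<i}c_{si}\Bigr)x[P_i]\,e_{U\setminus i}.
\end{equation}

Let $A_p$ be the family of subsets with at most $p$ elements. The sequences of
Proposition \ref{pair} for the pairs $(A_p,A_{p-1})$ form an exact couple. We have
$\Omega_*(A_p)=0$ for $p<0$ and $\Omega_*(A_p)=\Omega_*^{S_n}$ for $p\geq n$. So the
associated spectral sequence converges to $\Omega_*^{S_n}$, with a finite filtration.

\begin{lemma}\label{first}
There is an isomorphism
\[
\Omega_m(A_p,A_{p-1})\cong\bigoplus_{\#T=p}\Omega_{m+p-d_{[n]}+d_T}
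\]
under which the first differential sends $x$ in the summand $T$ to the element with
components
\[
-\Bigl(\prod_{s\in T,\ s>i}c_{si}\Bigr)x[P_i]
\]
in the summands $T\cup i$, $i\notin T$, and with all other components zero.
\end{lemma}
\begin{proof}
A reduced $(A_p,A_{p-1})$-ad is a collection of
$(K\times\Delta_T,K\times\partial\Delta_T)$-ads $M_T$, $\#T=p$, with no condition
relating them. The isomorphism is $M\mapsto(\langle M_T,\Delta_T\rangle)_T$.

Represent $x$ by a reduced $y$ whose only nontrivial component is $y_T$, and lift
$y$ to an $A_{p+1}$-ad $w$. By Lemma \ref{patch} we may assume that the maps
$f_{U,j}$ of $w$ with $\#U=p$ are identities. For $\#V=p+1$, the $V$-component of the
differential is $z_V=\langle w_V,1\times\Delta_V\rangle$.

If $V\not\supset T$, then $w_V$ is trivial on all proper faces of $I\times\Delta_V$
except $1\times\Delta_V$. So $z_V=0$ by Lemma \ref{two}. If $V=T\cup i$, there is one
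further facet, $I\times\Delta_T$, on which $w_V$ equals
$(-1)^{|T,i|}\Sigma y_T\times P_i$. By \eqref{bracket} its class is
$(-1)^{|T,i|+p}x[P_i]$. The incidence numbers of $1\times\Delta_V$ and
$I\times\Delta_T$ are $1$ and $(-1)^b$, where $b=\#\{s\in T:s<i\}$. Lemma \ref{two}
gives
\[
z_V=-(-1)^{p-b+|T,i|}\,x[P_i],
\]
which is the stated formula.
\end{proof}

Now identify $x$ in the summand $T$ with $\eta_T\,x\,e_{[n]\setminus T}$, where
\[
\eta_T=(-1)^{\#T}\prod_{s<t,\ s\notin T,\ t\in T}c_{st}.
\]
For $i\notin T$ we have
\[
\eta_T\,\eta_{T\cup i}
=-\prod_{s\notin T,\ s<i}c_{si}\ \prod_{s\in T,\ s>i}c_{si},
\]
so the differential of Lemma \ref{first} becomes \eqref{koszul}. The group
$\Omega_m(A_p,A_{p-1})$ lands in bidegree $(n-p,m+p)$. We have proved:

\begin{thm}\label{ss}
There is a strongly convergent spectral sequence
\[
E^2_{s,t}=H_s\bigl(K(P_1,\dots,P_n)\bigr)_t\ \Longrightarrow\ \Omega^{S_n}_{s+t-n},
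\qquad d^r:E^r_{s,t}\to E^r_{s-r,t+r-1},
\]
whose $E^1$-term is the Koszul complex.
\end{thm}

The shift by $n$ comes from the dimension convention of \cite[Definition 3.1]{BL},
which we have kept.

\section{Product structures}

The module structure, the last part of the main theorem, comes from the action
\eqref{action}, as it does in \cite{BL}.

\begin{cor}\label{module}
The spectrum $Q(\ad/S_n)$ is a strict module over $Q(\ad)$.
\end{cor}
\begin{proof}
The $k$th space of a Quinn spectrum is the realization of the multisemisimplicial
set of ads of degree $k$ on products of $k$ simplices. A permutation acts by permuting
the factors and multiplying by its sign, and the structure maps are given by $\Sigma$
\cite[Section 17]{LM}. The action \eqref{action} is natural, associative and unital,
commutes with the involution, and is trivial if one factor is. It therefore realizes to
associative, unital and equivariant pairings
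$Q(\ad)_k\wedge Q(\ad/S_n)_l\to Q(\ad/S_n)_{k+l}$. They are compatible with the structure
maps because $\Sigma F=\Sigma e\times F$ in both theories.
\end{proof}

For internal products, \cite[Section 6]{BL} introduces a further construction. Given a
sequence $P$, let $t$ be the signed involution of $\ad/(P,P)$ which exchanges the two
copies of $P$. Let $cl(\ad/P)$ consist of the ads isomorphic to fixed points of $t$,
and let $\ad/\!/P$ be the colimit of
\[
\ad/P\lra cl(\ad/P)\lra cl(\ad/(P,P))\lra\cdots
\]
along the maps $\rho=(1+t)\pi$. Here $\pi$ adds the second copy of the sequence.
Theorem 6.7(iii) of \cite{BL} asserts that $Q(\ad/P)\to Q(\ad/\!/P)$ is an equivalence
under four hypotheses: all the terms are ad theories, $2$ is inverted, $P$ is regular,
and the cylinder of $P$ admits an involution reversing isomorphism. These hypotheses
do not suffice.

\begin{example}
For a chain complex $C$, the chain maps from the cellular chains of $K$ to $C$ are the
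$K$-ads of an ad theory with bordism groups $H_*C$ \cite[Sections 3, 4]{LM}. Its only
isomorphisms are identities. Take the commutative theory given by the ring
$R=\Z[1/2]$, and let $P=(3)$. Then $2$ is invertible and $P$ is regular. The cylinder of
$P$ is invariant under the reflection of $I$, and its value $0$ on the $1$-cell is fixed
by the involution. So the hypothesis on the cylinder holds.

With $N$ copies of this singularity, we have
$M_T(\sigma\times\Delta_U)=3^{\#(T\setminus U)}M_U(\sigma\times\Delta_U)$. Hence an ad is
determined by the cochains $\sigma\mapsto M_T(\sigma\times\Delta_T)$. Regarded with suitable
signs as the coefficients of the $e_{[N]\setminus T}$, they define an ad exactly when
they form a chain map to
\[
C_N=\Lambda_R(e_1,\dots,e_N),\qquad de_i=3 .
\]
We regrade by exterior degree. Up to sign, $\pi$ is the inclusion $C_N\subset C_{2N}$,
and $t$ is a chain involution of $C_{2N}$ which exchanges $e_i$ and $\pm e_{i+N}$. The
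fixed ads form the ad theory of the subcomplex $C_{2N}^t$, so the remaining hypothesis
holds too. The bordism groups of $\ad/\!/P$ are the homology of the colimit of
\[
C_1\stackrel{\rho}{\lra}C_2^t\stackrel{\rho}{\lra}C_4^t\stackrel{\rho}{\lra}\cdots .
\]

Consider the cycle $\rho(e_1-e_2)\in C_4^t$. In it and in all its later images, the
coefficient of $e_1$ is $\pm1$. But every boundary in every $C_N$ is divisible by $3$. So
the colimit has $H_1\neq0$, whereas $H_1(C_1)=0$. Thus $Q(\ad/P)\to Q(\ad/\!/P)$ is not an
equivalence. The argument in \cite{BL} treats the first map of the colimit, and it does
not carry over to the second because $(P,P)$ is not regular.
\end{example}

\begin{thebibliography}{BRS76}

\bibitem[Baa73]{B}
N.~A. Baas, \emph{On bordism theory of manifolds with singularities},
Math. Scand. \textbf{33} (1973), 279--302.

\bibitem[BL17]{BL}
N.~A. Baas and G.~Laures, \emph{Singularities and Quinn spectra},
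M\"unster J. Math. \textbf{10} (2017), 1--17. Statements are quoted from
arXiv:1304.3593.

\bibitem[BRS76]{BRS}
S.~Buoncristiano, C.~P. Rourke and B.~J. Sanderson, \emph{A geometric approach to
homology theory}, London Math. Soc. Lecture Note Ser., vol.~18, Cambridge University
Press, 1976.

\bibitem[LM14]{LM}
G.~Laures and J.~E. McClure, \emph{Multiplicative properties of Quinn spectra},
Forum Math. \textbf{26} (2014), 1117--1185.

\bibitem[LM]{LM2}
G.~Laures and J.~E. McClure, \emph{Commutativity properties of Quinn spectra},
arXiv:1304.4759.

\bibitem[Mor79]{M}
J.~Morava, \emph{A product for the odd-primary bordism of manifolds with
singularities}, Topology \textbf{18} (1979), 177--186.

\bibitem[Per]{P}
N.~Perlmutter, \emph{Cobordism categories of manifolds with Baas--Sullivan
singularities, Part 2}, arXiv:1306.4045.

\bibitem[RS72]{RS}
C.~P. Rourke and B.~J. Sanderson, \emph{Introduction to piecewise-linear topology},
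Springer, 1972.

\bibitem[Sul67]{S}
D.~Sullivan, \emph{Geometric topology seminar notes}, Princeton University, 1967.

\end{thebibliography}
\end{document}
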